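\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{RelayQFT: A Transpiler-to-Pulse Pipeline with Optimal Scaling for the Quantum Fourier Transform on Nearest-Neighbor Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
RelayQFT compiles the $n$-qubit quantum Fourier transform (QFT) into GPI2 pulses, nearest-neighbor CZ pulses and virtual Z rotations. On a lattice of any fixed dimension $d$, it reaches operator-norm error $\eps$ with $O(n\Lambda^{1/d})$ pulses on $O(n)$ qubits, where $\Lambda=\min\{n,\log\log(n/\eps)\}$. The circuit is unitary and accurate on every input. We prove that this count is optimal up to a constant factor, even against circuits with free placement, unlimited ancillas, measurement and feed-forward. The result replaces the quadratic QFT scaling of the EmuPlat pipeline. On a line it improves the best previous deterministic bound, $O(n\log(n/\eps))$, and closes a gap left by Dong and Fan, who attained their lower bound only by postselection with an exponentially small guaranteed success probability. The construction stores each long binary fraction as the displacement of a Gaussian on $O(\log\log(n/\eps))$ qubits and cancels the Gaussian fluctuations with an echo. All results are analytical and asymptotic.
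\end{abstract}

\section{Introduction}

A superconducting processor executes pulses, and its entangling pulses act only on coupled qubits. The cost of an algorithm is therefore known only after decomposition, routing and pulse compilation. The EmuPlat platform of Ye and Khoo~\cite{emuplat} joins these stages for the native set $\{I,Z,RZ(\theta),\mathrm{GPI2}(\phi),CZ,M\}$. Its scalability benchmark is the quantum Fourier transform (QFT), compiled to 10 drive pulses on two qubits and 76 on four. The underlying circuit has order $n^2$ gates, and its correctness is checked by simulating small instances.

Better scaling is known. Dropping small rotations leaves $O(n\log(n/\eps))$ gates at error $\eps$~\cite{coppersmith}, and this count can be kept on a line~\cite{coote}. With unrestricted connectivity, $O(n)$ operations suffice at inverse-polynomial error~\cite{mele}. Dong and Fan~\cite{dongfan} showed that a line cannot match this: it needs $\Omega(n\log\log n)$ gates even at constant error. They attained that bound with a postselected circuit whose success probability is at least $\exp(-O(n))$. Without postselection, they left the cost between $n\log\log n$ and $n\log n$. Their lower bound assumes that the whole space-time diagram of the circuit is planar, which a square-lattice processor does not guarantee.

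The obstacle to a smaller circuit is precision. The phase between the two sides of a cut is the product of two binary fractions, each needed to about $\log(n/\eps)$ bits. Carrying these bits across the cut takes that many gates, however fast the arithmetic is.

This paper introduces RelayQFT, which carries each fraction in exponentially fewer qubits. We show that the optimal number of drive pulses on the lattice $\mathbb Z^d$ is
\begin{equation}
\Theta\big(n\Lambda^{1/d}\big),\qquad \Lambda=\min\{n,\log\log(n/\eps)\},
\label{eq:main}
\end{equation}
for every fixed $d$, all $n\ge2$ and all $0\le\eps\le1/4$. At constant or inverse-polynomial error this is $\Theta(n\log\log n)$ on a line and $\Theta(n\sqrt{\log\log n})$ on a square lattice. The main contribution is the upper bound, which uses neither measurement nor postselection. The lower bound for $d=1$ is due to Dong and Fan, and we extend it to every $d$.

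\section{System Architecture}

\subsection{Design Principles}

The hardware has one qubit at each site of $\mathbb Z^d$ and a CZ gate on each edge. We count GPI2 and CZ pulses and treat them as ideal. As in~\cite{emuplat}, $RZ(\theta)$ is virtual and its angle is arbitrary. Logarithms are in base two, $\Lambda=n$ when $\eps=0$, implied constants depend only on $d$, and global phases are ignored.

Write $\chi(z)=e^{2\pi iz}$. The target is
\begin{equation}
F_n\ket{x}=2^{-n/2}\sum_y\chi(xy/2^n)\ket{y},
\end{equation}
where $x=\sum_{k=1}^n x_k2^{n-k}$ and $y=\sum_{j=1}^n y_j2^{j-1}$. Data qubit $j$ holds $x_j$ at the start and $y_j$ at the end, so the usual bit reversal is a relabeling of the outputs. Discarding integer terms gives
\begin{equation}
\frac{xy}{2^n}\equiv\sum_{j\le k}2^{j-k-1}y_jx_k \pmod 1 .
\label{eq:bits}
\end{equation}

The design rests on three observations: (1) a Gaussian sampled at $N$ points can be displaced by a real amount with error $e^{-\Omega(N)}$; (2) the couplings in \eqref{eq:bits} decay geometrically, so a chain of such Gaussians can accumulate them by a first-order recurrence; and (3) the phase error caused by the widths of the Gaussians does not involve the output bits, so it can be cancelled before those bits exist.

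\subsection{Core Components}

\subsubsection{Data Blocks}
For $\eps>0$, let $m$ be the least even integer such that
\begin{equation}
N=2^m\ge\max\{64,\ 6\ln(22n/\eps)\},
\label{eq:m}
\end{equation}
and put $\lambda=2^{-m}$. Then $m=\log\log(n/\eps)+O(1)$. If $n\le m$ or $\eps=0$, the pipeline uses the exact circuit of Lemma~\ref{lem:block} on all $n$ qubits. Otherwise it divides the data into $K=\lceil n/m\rceil$ consecutive blocks of length $m$, the last possibly shorter.

Let $X_r\in[0,1)$ be the binary fraction formed by the input bits of block $r$, read from first to last. Let $Y_r\in[0,1)$ be the fraction formed by its output bits, read from last to first. The input bits after block $r$ form the fraction $U_r\in[0,1)$, which satisfies
\begin{equation}
U_K=0,\qquad U_r=X_{r+1}+\lambda U_{r+1}.
\label{eq:U}
\end{equation}
Let $\theta_r$ be the sum of the terms of \eqref{eq:bits} with both indices in block $r$. Grouping the other terms by the block containing $j$ gives
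\begin{equation}
\frac{xy}{2^n}\equiv\sum_{r=1}^{K}\theta_r+\sum_{r=1}^{K-1}Y_rU_r \pmod 1 .
\label{eq:blocks}
\end{equation}
For two blocks of arbitrary lengths $L'$ and $L''$, the same grouping gives the standard identity
\begin{equation}
F_{L'+L''}=(I\otimes F_{L''})\,\chi(Y_1X_2)\,(F_{L'}\otimes I).
\label{eq:split}
\end{equation}

\subsubsection{Relay Registers}
Each block $r<K$ has a register of $m$ ancillas. We label the basis state holding the integer $j$ by the position $q=(j-(N-1)/2)/\sqrt N$. The positions form a grid $\Gamma\subset(-\sqrt N/2,\sqrt N/2)$.

Let $\mathsf F$ be the matrix with entries $N^{-1/2}\chi(pq)$ for $p,q\in\Gamma$. It equals $F_m$ with one-qubit phase gates before and after. For real $a$, define the unitary \emph{shift}
\begin{equation}
T(a)=\mathsf F^\dagger\,\mathrm{diag}\big(\chi(ap)\big)_{p\in\Gamma}\,\mathsf F .
\label{eq:shift}
\end{equation}
With $c^2=\sum_{q\in\Gamma}e^{-2\pi q^2}$, put
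\begin{equation}
h_b(u)=\frac{e^{-\pi u^2}\chi(-bu)}{c},\quad
\ket{a,b}=\sum_{q\in\Gamma}h_b(q-a)\ket q .
\end{equation}
Each $\ket{0,b}$ is a unit vector. The two central grid points alone give $c\ge1$.

\subsubsection{Placement}
Block $r$, its register and its workspace share a cubic patch of $O(m)$ sites. The patches follow a snake path through a cube of $O(n)$ sites, so consecutive patches share a face.

\subsection{Data Flow Pipeline}

Let $q_r$ be the position of register $r$, and set $q_0=0$. Let $T_r$ denote a shift of register $r$. For $1\le r<K$, define
\begin{equation}
\begin{gathered}
A_r=T_r(\lambda q_{r-1}),\qquad B_r=T_r(\lambda q_{r-1}+Y_r),\\
P_r=\chi(q_rX_{r+1}).
\end{gathered}
\end{equation}
These gates are coherently controlled by the quantities in their arguments. The pipeline prepares every register in $\ket{0,0}$ and runs four sweeps:
\begin{enumerate}
\item \textbf{Echo.} Apply $A_1,\dots,A_{K-1}$ in this order, then every $P_r^\dagger$.
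\item \textbf{Rewind.} Apply $A_{K-1}^\dagger,\dots,A_1^\dagger$.
\item \textbf{Transform.} For $r=1,\dots,K-1$, apply the exact QFT to block $r$, then $B_r$, then $P_r$. Finish with the exact QFT on block $K$.
\item \textbf{Release.} Apply $B_{K-1}^\dagger,\dots,B_1^\dagger$.
\end{enumerate}
It then reverses the preparation of the registers. Each operation involves at most two consecutive patches.

\section{Implementation Details}

\subsection{Native Gate Set and Block Arithmetic}

Any one-qubit gate can be made from two GPI2 pulses and three virtual Z rotations~\cite{mckay}. Any gate on two neighboring qubits therefore takes $O(1)$ pulses, and it suffices to count such gates. The next lemma lays out Toom--Cook multiplication~\cite{toom} and the QFT recursion of Cleve and Watrous~\cite{cw} on a lattice.

\begin{lemma}\label{lem:block}
In a cube of $O(m)$ sites, each of the following can be implemented exactly with $O(m^{1+1/d})$ pulses, with the workspace returned to zero:
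(a) $\ket{u,v,z}\mapsto\ket{u,v,z\oplus uv}$ for $m$-bit integers $u,v$;
(b) the diagonal gate $\chi(\alpha uv+\alpha'u+\alpha''v)$ for any real coefficients;
(c) $F_m$.
\end{lemma}

\begin{IEEEproof}
The cube has diameter $O(m^{1/d})$. A gate on at most three arbitrary sites costs $O(m^{1/d})$ pulses, by swapping its operands together and back. Thus $O(m)$ such gates cost $O(m^{1+1/d})$.

(a) Split $u$ and $v$ into $\kappa=4^d$ digits each, and regard the digits as polynomial coefficients. Evaluate both polynomials at $0,\dots,2\kappa-2$, multiply the $2\kappa-1$ pairs of values recursively, and interpolate. Apart from the recursive calls, this takes a constant number of additions, subtractions, and multiplications or divisions by fixed integers. These need $O(m)$ reversible gates and scratch bits. Copy the product into $z$ and reverse the computation.

Run the recursive calls one after another in a reserved subcube of the size they need, exchanging their operands in and out. The workspace sizes decrease geometrically, so $O(m)$ sites suffice. The cost satisfies
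\[
C(m)\le(4\kappa-2)\,C\big(m/\kappa+O(1)\big)+O(m^{1+1/d}).
\]
Since $4\kappa-2<4\kappa=\kappa^{1+1/d}$, we get $C(m)=O(m^{1+1/d})$.

(b) Compute $uv$, apply a Z rotation to each bit of $uv$, $u$ and $v$, and uncompute.

(c) Use \eqref{eq:split} on two halves, with the layout of (a) and the phase gate of (b). The cost satisfies $C(m)\le2C(\lceil m/2\rceil)+O(m^{1+1/d})$, and $2<2^{1+1/d}$.
\end{IEEEproof}

By \eqref{eq:shift}, each of $A_r$, $B_r$ and $P_r$ consists of $O(1)$ operations of types (b) and (c). Each therefore costs $O(m^{1+1/d})$ pulses, including the transport of operands from a neighboring patch.

\subsection{Register Preparation}

Generic state preparation would cost order $2^m$ gates per register and cancel most of the gain. We use bitwise attenuation, as in~\cite{kuklinski}, and make it deterministic by exact amplitude amplification~\cite{bhmt}.

\begin{lemma}\label{lem:prep}
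A unitary circuit prepares $\ket{0,0}$ exactly with $O(m^{1+1/d})$ pulses in a cube of $O(m)$ sites, with the workspace returned to zero.
\end{lemma}

\begin{IEEEproof}
We first treat the positive positions $q=(j+\frac12)/\sqrt N$, $0\le j<N/2$. The state with amplitudes proportional to $e^{-\pi q}$ is a product over the bits of $j$. Prepare it, and use Lemma~\ref{lem:block}(a) to compute the integer
\[
z=|2j+1-\sqrt N|^2=4N(q-\tfrac12)^2 .
\]
Give each bit $z_l$ its own flag qubit. When $z_l=1$, rotate that flag so that its amplitude on $\ket0$ becomes $e^{-\pi2^l/(4N)}$. Then uncompute $z$. The component with all flags zero has amplitudes proportional to
\[
e^{-\pi q}e^{-\pi(q-1/2)^2}=e^{-\pi/4}e^{-\pi q^2}.
\]

The initial state has $q<1$ with probability at least $1-e^{-2\pi}$. For each such $q$, all flags are zero with probability at least $e^{-\pi/2}$. The desired component thus has a known probability greater than $1/5$. One more rotated flag lowers this probability to exactly $\sin^2(\pi/10)<1/10$. Two rounds of amplitude amplification turn probability $\sin^2\varphi$ into $\sin^25\varphi$, which is now $1$. Each reflection needs $O(m)$ Toffoli gates and scratch bits.

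Finally, put the leading qubit in $\ket+$ and complement the other bits when it is $0$. Complementing all bits sends $q$ to $-q$, so this supplies the negative positions.
\end{IEEEproof}

\subsection{Register Dynamics}

The shifts need not be multiples of the grid spacing. Their error is nevertheless doubly exponentially small in $m$.

\begin{lemma}\label{lem:shift}
For $N\ge64$ and $|a|,|b|\le2$,
\[
\big\|T(a)\ket{0,b}-\ket{a,b}\big\|\le\delta:=11e^{-\pi N/16}.
\]
\end{lemma}

\begin{IEEEproof}
Let $\Gamma_\infty=(\mathbb Z+\frac12)/\sqrt N$. For $|v|\le2\le\sqrt N/4$,
\begin{align*}
\sum_{q\in\Gamma_\infty\setminus\Gamma}e^{-\pi(q-v)^2}
&\le2\sum_{l\ge0}e^{-\pi(\sqrt N/4+l/\sqrt N)^2}\\
&\le\frac{2e^{-\pi N/16}}{1-e^{-\pi/2}}=:\tau .
\end{align*}
Put $f_a(u)=c\,h_b(u-a)$. Its continuous Fourier transform is
\[
\hat f_a(p)=\int f_a(u)\chi(pu)\,du=\chi(ap)\,e^{-\pi(p-b)^2}.
\]
Poisson summation gives, for $p\in\Gamma$,
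\[
\frac1{\sqrt N}\sum_{q\in\Gamma_\infty}f_a(q)\chi(pq)
=\sum_{l\in\mathbb Z}(-1)^l\hat f_a(p+l\sqrt N).
\]
Regard both sides as vectors indexed by $p\in\Gamma$. On the left, the terms with $q\notin\Gamma$ contribute at most $\tau/\sqrt N$ to each entry, hence at most $\tau$ in Euclidean norm. On the right, the points $p+l\sqrt N$ with $l\ne0$ cover $\Gamma_\infty\setminus\Gamma$ once, so these terms also have norm at most $\tau$. Restricting all functions to $\Gamma$, we obtain $\|\mathsf Ff_a-\hat f_a\|\le2\tau$.

The same holds for $f_0$, and $\hat f_a(p)=\chi(ap)\hat f_0(p)$. Hence $\|T(a)f_0-f_a\|\le4\tau\le\delta$. Dividing by $c\ge1$ proves the claim.
\end{IEEEproof}

\section{Analytical Results}

\subsection{Validation Methodology}

We validate the pipeline by proof, for all $n$. A unitary circuit $V$ has \emph{error} at most $\eps$ if
\[
\big\|V(\ket\psi\ket{0\cdots0})-(F_n\ket\psi)\ket{0\cdots0}\big\|\le\eps
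\]
for every unit vector $\psi$.

\begin{theorem}\label{thm:upper}
Fix $d\ge1$. For all $n\ge2$ and $0\le\eps\le1/4$, RelayQFT is a unitary circuit on a cube of $O(n)$ sites of $\mathbb Z^d$ that implements $F_n$ with error at most $\eps$ and $O(n\Lambda^{1/d})$ pulses.
\end{theorem}

For the converse we allow a larger class of circuits. An \emph{adaptive circuit} has its inputs at any $n$ distinct sites and its outputs at any $n$ distinct sites. It may use any number of ancillas in $\ket0$, one-qubit gates, one-qubit measurements, neighboring CZ gates and unrestricted classical control.

We also weaken the accuracy requirement. Entangle each input maximally with a reference qubit. By \eqref{eq:bits}, the ideal state of the references $x$ and the outputs $y$ is
\begin{equation}
\Phi=2^{-n}\sum_{x,y}\chi\Big(\sum_{j\le k}2^{j-k-1}y_jx_k\Big)\ket{x,y}.
\label{eq:choi}
\end{equation}
If the circuit produces $\varrho$, its \emph{entanglement fidelity} is $\langle\Phi|\varrho|\Phi\rangle$. Error at most $\eps$ implies entanglement fidelity at least $(1-\eps^2/2)^2\ge1-\eps^2$.

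\begin{theorem}\label{thm:lower}
Fix $d\ge1$. For all $n\ge2$ and $0\le\eps\le1/4$, every adaptive circuit on $\mathbb Z^d$ with entanglement fidelity at least $1-\eps^2$ uses $\Omega(n\Lambda^{1/d})$ CZ gates on some measurement branch.
\end{theorem}

The two theorems give \eqref{eq:main}.

\subsection{Correctness and Pulse Count}

We prove Theorem~\ref{thm:upper}. If $n\le m$ or $\eps=0$, then $n=O(\Lambda)$ and Lemma~\ref{lem:block}(c) on $n$ qubits suffices. Assume otherwise.

\textbf{Scaling Analysis}: The pipeline consists of $O(K)$ operations, each costing $O(m^{1+1/d})$ pulses by Lemmas~\ref{lem:block} and~\ref{lem:prep}. The total is $O(nm^{1/d})=O(n\Lambda^{1/d})$.

\textbf{State Evolution}: We define a sequence of comparison vectors by following the circuit with each shift replaced by the rule $\ket{0,b}\mapsto\ket{a,b}$, and each inverse shift by $\ket{a,b}\mapsto\ket{0,b}$. We compute them for a basis input $x$ and extend linearly.

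The shifts of the echo sweep have $b=0$ and produce the amplitude $\prod_rh_0(q_r-\lambda q_{r-1})$. By \eqref{eq:U} and $q_0=U_K=0$,
\[
\sum_{r=1}^{K-1}q_rX_{r+1}=\sum_{r=1}^{K-1}(q_r-\lambda q_{r-1})U_r .
\]
The gates $P_r^\dagger$ therefore change the amplitude to $\prod_rh_{U_r}(q_r-\lambda q_{r-1})$.

The rewind sweep runs from right to left. When $A_r^\dagger$ acts, $q_r$ occurs only in its own factor, so register $r$ is in $\ket{\lambda q_{r-1},U_r}$. The sweep leaves the amplitude $\prod_rh_{U_r}(q_r)$.

Put $\xi_r=q_r-\lambda q_{r-1}-Y_r$. We claim that after $r$ rounds of the transform sweep, $0\le r<K$, the amplitude is
\begin{multline}
2^{-rm/2}\,\chi\Big(\sum_{l\le r}(\theta_l+Y_lU_l)\Big)\,\chi(-\lambda q_rU_{r+1})\\
\times\prod_{l\le r}h_0(\xi_l)\prod_{r<l<K}h_{U_l}(q_l).
\label{eq:invariant}
\end{multline}
Here the first $r$ blocks hold output bits and the others still hold input bits. The claim holds for $r=0$ because $q_0=0$. Assume it for $r-1$. In round $r$, the block QFT contributes $2^{-m/2}\chi(\theta_r)$. Then $B_r$ replaces $h_{U_r}(q_r)$ by
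\[
h_{U_r}(\xi_r)=h_0(\xi_r)\,\chi(Y_rU_r)\,\chi(\lambda q_{r-1}U_r)\,\chi(-q_rU_r).
\]
The second factor is the required coupling of block $r$ to all later blocks. The third cancels the residual phase $\chi(-\lambda q_{r-1}U_r)$ from the previous round. By \eqref{eq:U}, $P_r$ turns the fourth into $\chi(-\lambda q_rU_{r+1})$. This proves \eqref{eq:invariant}.

At $r=K-1$ the residual phase is trivial, since $U_K=0$. After the last block QFT, \eqref{eq:blocks} shows that the amplitude is
\[
2^{-n/2}\chi(xy/2^n)\prod_{r<K}h_0(\xi_r).
\]
The release sweep runs from right to left with $b=0$ and replaces each $h_0(\xi_r)$ by $h_0(q_r)$. The last comparison vector is exactly $F_n\ket x$ with every register in $\ket{0,0}$.

\textbf{Error Analysis}: Now take an arbitrary unit input. At every shift, $b$ is $0$ or $U_r$. Whenever it is $U_r$, the blocks after $r$ have not yet been transformed. Thus both $a$ and $b$ are functions of the \emph{current} basis state $z$ of the qubits outside the shifted register. The comparison vectors on the two sides of the shift have the forms
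\[
\sum_z\gamma_z\ket z\ket{0,b_z}\quad\text{and}\quad\sum_z\gamma_z\ket z\ket{a_z,b_z}.
\]
Here $|b_z|<1$ and $|a_z|\le1+\lambda\sqrt N/2\le2$. The states $\ket z$ are orthogonal. By Lemma~\ref{lem:shift}, the actual gate or its inverse maps one of these vectors to within $\delta\|\gamma\|$ of the other. The lemma also shows that both vectors have norm at least $(1-\delta)\|\gamma\|$.

Let $E_l$ be the distance between the actual state and the comparison vector after $l$ shifts. The comparison vector has norm at most $1+E_l$, and all other gates are exact. Hence
\[
E_{l+1}\le E_l+\frac{\delta(1+E_l)}{1-\delta},
\]
which gives $1+E_l\le(1-\delta)^{-l}$. There are $4(K-1)\le n$ shifts, and \eqref{eq:m} gives $n\delta\le\eps/2$. The final error is at most $(1-\eps/2)^{-1}-1\le\eps$. \hfill\IEEEQED

\subsection{Optimality}

We prove Theorem~\ref{thm:lower}. The argument shares its plan with that of Dong and Fan~\cite{dongfan}: find many regions crossed by too few gates, and show that their fidelity losses accumulate. Galois conjugation is also a tool in their work. We use a shifted grid of cubes in place of planar separators, which covers $d\ge2$.

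\textbf{Reduction to a Pure State}: Assign the reference qubit $x_k$ to the site of input $k$, and measure all non-output circuit qubits at the end. Each branch leaves a pure state of the references and outputs. Choose a branch whose state $\psi$ has $|\langle\Phi|\psi\rangle|^2\ge1-\eps^2$, and let $G$ be its number of CZ gates.

For a set $Q$ of sites, let $g_Q$ count the CZ gates on this branch with exactly one end in $Q$. Each at most doubles the Schmidt rank across $Q$, and no other operation increases it. So $\psi$ has Schmidt rank at most $2^{g_Q}$ across $Q$.

For a subset $S$ of the $2n$ qubits, let $\Phi_S$ be the normalized state on $S$ with uniform magnitudes that keeps just the couplings of \eqref{eq:choi} internal to $S$.

\begin{lemma}\label{lem:restrict}
For every $S$ there is a unit vector $\psi_S$ with $|\langle\Phi_S|\psi_S\rangle|^2\ge1-\eps^2$ and Schmidt rank at most $2^{g_Q}$ across every $Q$.
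\end{lemma}

\begin{IEEEproof}
Expand in the basis states $z$ of the $\nu$ qubits outside $S$. Then $\Phi=2^{-\nu/2}\sum_z\ket zD_z\Phi_S$, where $D_z$ is a product of one-qubit phase gates and a scalar phase. Write $\psi=\sum_z\ket z\psi_z$. By Cauchy--Schwarz, $2^{-\nu/2}\sum_z\|\psi_z\|\le1$. Hence some $D_z^\dagger\psi_z/\|\psi_z\|$ has overlap at least $|\langle\Phi|\psi\rangle|$ with $\Phi_S$. It arises from $\psi$ by one-qubit operations, which do not increase Schmidt ranks.
\end{IEEEproof}

For bounded $n$ it suffices to show $G\ge1$. If $G=0$, then $\psi$ is a product over sites. At least one of $x_1,x_2$ is at a different site from $y_1$, and its coupling angle with $y_1$ is $\pi$ or $\pi/2$. For this pair $S$, a product state has squared overlap at most $\cos^2(\pi/8)<15/16$ with $\Phi_S$. This contradicts Lemma~\ref{lem:restrict}.

From now on let $n$ be large. Put $s=\lfloor(\Lambda/7)^{1/d}\rfloor\ge1$ and $t=s^d\le\Lambda/7$. We assume $G<ns/32$ and derive a contradiction.

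\textbf{Deficient Cells}: Partition $\mathbb Z^d$ into cubic cells of side $s$. Among the $s$ translates of this partition along $(1,\dots,1)$, each edge is cut by exactly one. Some translate therefore satisfies
\[
\sum_Qg_Q\le2G/s<n/16 .
\]
A cell contains at most $t$ references and at most $t$ outputs.

Divide the indices into $\lfloor n/(4t)\rfloor$ windows of $4t$ consecutive indices, ignoring any remainder. Mark the references in the second half of each window. At least $n/4$ references are marked. Let $k_Q$ be the number of them in $Q$, and call $Q$ \emph{deficient} if $g_Q<k_Q/2$. The other cells contain fewer than $n/8$ marked references, so more than $n/(8t)$ cells are deficient.

For each deficient $Q$, form a test set $S_Q$. From every window with $k\ge1$ marked references in $Q$, take those references. Also take $k$ outputs that lie outside $Q$ and have indices in the first half of that window. At least $2t-t\ge k$ such outputs exist.

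\begin{lemma}\label{lem:gap}
Put $\beta=2^{-2^{6t}}$. A unit vector on $S_Q$ with Schmidt rank less than $2^{k_Q/2}$ across $Q$ has squared overlap at most $1-\beta$ with $\Phi_{S_Q}$.
\end{lemma}

\begin{IEEEproof}
The cut separates the references of $S_Q$ from its outputs. First consider one window that contributes $k$ of each, and number its indices $1,\dots,w$, where $w=4t$. Its couplings form a $2^k\times2^k$ matrix $M=(\zeta^{uv})$. Here $\zeta=\chi(2^{-w})$, $u=\sum_jy_j2^{j-1}$ and $v=\sum_lx_l2^{w-l}$, with sums over the chosen bits.

Every chosen $j$ is less than every chosen $l$. So if $u\ne u'$ and $v\ne v'$, then $2^{w-1}$ does not divide $(u-u')(v-v')$, and $\zeta^{a(u-u')(v-v')}$ averages to zero over odd $a$ modulo $2^w$. For $M_a=(\zeta^{auv})$, the average of
\[
\mathrm{Tr}\big[(M_aM_a^\dagger)^2\big]=\sum_{u,u',v,v'}\zeta^{a(u-u')(v-v')}
\]
is therefore $2^{3k+1}-2^{2k}$. Since $\mathrm{Tr}\,M_aM_a^\dagger=2^{2k}$, Cauchy--Schwarz shows that some $M_a$ has rank greater than $2^{k-1}$. The matrices $M_a$ are Galois conjugates of $M$ and share its rank $\rho$. Thus $\rho\ge2^{k-1}+1\ge2^{k/2}$.

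Choose a nonsingular $\rho\times\rho$ submatrix $M'$. Its determinant is a nonzero algebraic integer. The product of its $2^{w-1}$ Galois conjugates is a nonzero integer, and each has modulus at most $\rho^\rho$. Hence $|\det M'|\ge\rho^{-\rho(2^{w-1}-1)}$. Every singular value of $M'$ is at most $\rho$, and $\rho\le2^k\le2^t$, so
\[
\sigma_{\min}(M')\ge\rho^{-\rho2^{w-1}}\ge2^{-k2^{5t-1}}.
\]

Now list the contributing windows in increasing order, with submatrices $M'_1,\dots,M'_p$. Restrict the coefficient matrix of $2^{k_Q}\Phi_{S_Q}$ to the product of their row sets and the product of their column sets. Outputs do not couple to references in earlier windows. The restricted matrix therefore factors as
\[
M'_p\,D_{p-1}\,M'_{p-1}\cdots D_1\,M'_1 .
\]
Here $M'_i$ acts on the $i$th tensor factor, and the diagonal unitary $D_i$ couples the outputs of window $i$ to the references of later windows. This square matrix has order $R\ge2^{k_Q/2}$ and least singular value at least $2^{-t2^{5t-1}}$.

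Deleting rows and columns cannot increase singular values. The $R$th squared Schmidt coefficient of $\Phi_{S_Q}$ is thus at least $2^{-t2^{5t}-2t}\ge\beta$. For a vector of rank below $R$, the squared overlap is at most the sum of the first $R-1$ squared coefficients, which is at most $1-\beta$.
\end{IEEEproof}

\textbf{Small Error}: Suppose $\eps<1/n$. Lemmas~\ref{lem:restrict} and~\ref{lem:gap}, applied to one deficient cell, give $\eps^2\ge\beta$. This is impossible for $\eps=0$. For $\eps>0$ it contradicts $2^{6t}\le\log(n/\eps)<\log(1/\eps^2)$.

\textbf{Larger Error}: Suppose $\eps\ge1/n$. Then $t=O(\log\log n)$ and
\[
\beta\ge2^{-(2\log n)^{6/7}}=n^{-o(1)}.
\]
Say that two deficient cells conflict if (i) their test sets contain indices differing by at most $3\log n$, or (ii) the test set of one has a qubit in the other cell. In case (i), the cells contain marked references whose indices differ by at most $3\log n+8t$. Each cell therefore has $O(t(\log n+t))$ conflicts of this kind. For (ii), each test set meets at most $t$ other cells. The conflict graph has average degree $O(\log^2n)$, so Tur\'an's theorem gives $H=n^{1-o(1)}$ deficient cells without conflicts.

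Let $S$ be the union of their test sets, which are disjoint. There are at most $n^2$ couplings between different test sets, each of angle at most $\pi n^{-3}$. Hence $\|\Phi_S-\bigotimes_Q\Phi_{S_Q}\|\le\pi/n$. Let $\Pi_Q$ project the qubits of $S_Q$ onto $\Phi_{S_Q}$. For large $n$, Lemma~\ref{lem:restrict} gives
\begin{equation}
\Big\|\prod_Q\Pi_Q\,\psi_S\Big\|^2\ge\big(\sqrt{15/16}-\pi/n\big)^2\ge\tfrac12 .
\label{eq:half}
\end{equation}

Apply the projectors one at a time. For $Q'\ne Q$, the projector $\Pi_{Q'}$ acts entirely outside $Q$. The vector that reaches $\Pi_Q$ thus still has rank at most $2^{g_Q}<2^{k_Q/2}$ across $Q$. So does each of its components in the computational basis of $S\setminus S_Q$. By Lemma~\ref{lem:gap}, $\Pi_Q$ multiplies the squared norm by at most $1-\beta$. The left side of \eqref{eq:half} is then at most $(1-\beta)^H$. This tends to zero because $\beta H=n^{1-o(1)}$, a contradiction.

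Hence $G\ge ns/32=\Omega(n\Lambda^{1/d})$. \hfill\IEEEQED

\subsection{Duration and Workspace on a Line}

\begin{theorem}\label{thm:line}
On a line, for $n\ge2$ and $0<\eps\le1/4$, unitary circuits implement $F_n$ with error at most $\eps$ using either
(a) $O(n\Lambda)$ pulses, $O(n)$ ancillas and depth $O(n+\Lambda^2)$; or
(b) $O(n\Lambda^2)$ pulses and only $O(\Lambda)$ ancillas.
\end{theorem}

\begin{IEEEproof}
The exact QFT on $L$ qubits has an ancilla-free line circuit with $O(L^2)$ gates and depth $O(L)$~\cite{fdh}. This settles $n\le m$, so assume $n>m$.

(a) Use that circuit for every exact transform in the four sweeps. To apply a phase product, move one operand through the other with a swap network, apply a controlled phase at each crossing, and move it back. This also takes $O(m^2)$ gates and depth $O(m)$. The sweeps then have depth $O(Km)=O(n)$. The registers are prepared in parallel, in depth $O(m^2)$.

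(b) Keep a single register with its workspace. Apply \eqref{eq:split} recursively, halving every interval longer than $m$. This creates at most $2n/m\le n/3$ cuts, visited from left to right. At each cut, truncate the two fractions to their leading $\ell=\lceil\log(8n/\eps)\rceil$ bits, which are the bits nearest the cut, and call the results $X$ and $Y$. By Lemma~\ref{lem:shift},
\[
T(-Y)\,\chi(qX)\,T(Y)\,\chi(-qX)\ket{0,0}
\]
is within $2\delta$ of $\chi(XY)\ket{0,0}$. The total error is at most $(n/3)(2\delta+4\pi2^{-\ell})\le\eps/3+\pi\eps/6<\eps$.

Moving the register and workspace past one data qubit costs $O(m)$ gates, including any controlled phases with that qubit. The cut of an interval of length $L$ therefore costs $O(m\min\{L,\ell\}+m^2)$. Since $\ell\le2^m$, there are $O(m)$ recursion levels with $L\le\ell$, each costing $O(nm)$. Over the higher levels the costs sum geometrically to $O(nm)$. The leaves and the travel between cuts also cost $O(nm)$.
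\end{IEEEproof}

\section{Related Work}

\subsection{QFT Compilation and Lower Bounds}

Fowler, Devitt and Hollenberg~\cite{fdh} gave a QFT for a line. Park and Ahn~\cite{park} reduced its CNOT count to $n^2+n-4$. Coote, Biercuk and Baum~\cite{coote} reached $n^2-n$, or $D(2n-D-1)$ when the $D$ largest angles are kept. Error $\eps$ in this family requires $D$ of order $\min\{n,\log(n/\eps)\}$~\cite{dongfan}. B\"aumer, Sutter and Woerner~\cite{baumer} obtained logarithmic depth on a line using feed-forward, with the resulting size bound $O(n\log(n/\eps))$.

With unrestricted connectivity, fast multiplication gives smaller circuits~\cite{cw,kmy,kayal}, and Mele, Eisert and Bittel~\cite{mele} reach linear size using blocks of order $\log(n/\eps)$ qubits. Laying out blocks of that size by Lemma~\ref{lem:block} would give $O(n\log^{1/d}(n/\eps))$ pulses. RelayQFT reduces the block length exponentially.

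The closest work is that of Dong and Fan~\cite{dongfan}. Their Theorem~1.4 gives the lower bound $\Omega(n\Lambda)$ at diamond-norm error $\eps$ for all circuits with planar time-unfolded graphs, even for the expected gate count. Their Theorem~1.6 attains it on a line with postselection, by writing the QFT approximately as a sum over a complex grid. Their Corollary~1.5 records the gap between $n\log\log n$ and $n\log n$ for trace-preserving circuits. Line circuits are planar in their sense, so our Theorem~\ref{thm:upper} closes that gap. Chen, Stoudenmire and White~\cite{chen} had earlier shown that the QFT without bit reversal has rapidly decaying operator Schmidt coefficients.

\subsection{Oscillator-Mediated Gates}

Producing a phase from a loop of controlled displacements is the principle of qubus computation~\cite{spiller}. Brown et al.~\cite{brown} used it to perform a QFT with linearly many operations on a continuous-variable bus. The loop in Theorem~\ref{thm:line}(b) is a discretized qubus gate. Exponentially accurate qubit representations of oscillators are also known~\cite{somma,lu}, and Lemma~\ref{lem:shift} is an explicit estimate of that type. The new ingredient here is the damped chain of registers with its echo. It keeps every displacement bounded and produces all long-range couplings with a constant number of operations per block.

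\section{Conclusions and Future Work}

\subsection{Summary of Contributions}

This paper provides: (1) a unitary compilation of the QFT into $O(n\Lambda^{1/d})$ native pulses, with a proved error bound for every size and input; (2) a proof that the Dong--Fan bound for a line is attained without postselection; (3) a matching lower bound on lattices of every fixed dimension; and (4) a line circuit with $O(n\Lambda^2)$ pulses and only $O(\Lambda)$ ancillas.

\subsection{Current Limitations and Impact}

The improvement is asymptotic. The constants have not been optimized, and we claim no advantage at present device sizes. For four qubits, the 12-CZ circuit of~\cite{coote} already improves on the 36 CZ pulses reported in~\cite{emuplat}. We report no simulation or experiment and make no claim about the Bell-state fidelity in~\cite{emuplat}. The error $\eps$ is synthesis error and excludes decoherence and leakage. The upper bounds use arbitrary Z angles, and synthesis over a finite gate set would add cost.

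Within this model, no choice of placement, routing or decomposition can improve the pulse count by more than a constant factor.

\subsection{Future Work}

\textbf{Workspace}: It remains open whether $O(n\Lambda)$ pulses suffice on a line with $o(n)$ ancillas.

\textbf{Adaptive Depth}: Dong and Fan obtain depth $\Theta(\Lambda)$ on a line with postselection. The sweeps used here are sequential, and we do not know whether feed-forward alone can reach that depth.

\end{document}
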